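# A short proof of the normal form for families of 3-dimensional Poisson structures

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

*We give a short proof of the Dufour–Zhitomirskii normal form for families of Poisson structures on $\mathbb R^3$. The normalizing transformation is built from one unknown series, determined by one scalar equation, and the Jacobi identity is used only once. The Appendix translates the result to integrable 1-forms.*

## 1. Introduction and main results.

A Poisson structure on a 3-manifold is constant, in suitable coordinates, near any point where it does not vanish [We]. Its local study is therefore the study of its zeros. For zeros with nonzero linear part, the basic tool is a normal form of J.-P. Dufour and M. Zhitomirskii [DZ1], on which they built a classification of singularities and bifurcations. The purpose of this paper is to simplify its proof.

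We work in the $C^\infty$ category, with smooth dependence on a parameter $\epsilon\in\mathbb R^l$. A Poisson structure is a Lie bracket $\{\,,\}$ on functions which is a derivation in each argument. An equivalence between local families $P_\epsilon$ and $\tilde P_\epsilon$ is a family of local diffeomorphisms $\phi_\epsilon$ carrying $P_\epsilon$ to $\tilde P_\epsilon$, with $\phi_0(0)=0$. A family of formal series is an element of
$$\mathcal R=C^\infty(W)[[x,y,z]],$$
where $W$ is a neighbourhood of $0\in\mathbb R^l$. A family of formal changes of coordinates, centered at the origin, is a triple of such series with no constant terms and with linear part invertible for all $\epsilon\in W$.

**Theorem 1.1** ([DZ1], Theorem 1.1). *Consider a local family $P_\epsilon$ of Poisson structures on $\mathbb R^3$ with $P_0(0)=0$. Suppose that $j^1_0P_0$ is neither zero nor isomorphic to*
$$\{x,y\}=0,\quad \{y,z\}=y,\quad \{z,x\}=-x. \tag{1.1}$$
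*Then the family is equivalent to one given by*
$$\{x,y\}=z,\quad \{y,z\}=U_\epsilon(x,y,z),\quad \{z,x\}=V_\epsilon(x,y,z). \tag{1.2}$$
*Moreover, a family of formal changes of coordinates, centered at the origin for every $\epsilon$, takes (1.2) to*
$$\{x,y\}=z,\quad \{y,z\}=\frac{\partial f_\epsilon}{\partial x}+z\frac{\partial g_\epsilon}{\partial x},\quad \{z,x\}=\frac{\partial f_\epsilon}{\partial y}+z\frac{\partial g_\epsilon}{\partial y}, \tag{1.3}$$
*where $f_\epsilon$ and $g_\epsilon$ are families of formal series in $x,y$ alone, and*
$$f_\epsilon(0)=g_\epsilon(0)=0,\qquad df_\epsilon\wedge dg_\epsilon\equiv 0. \tag{1.4}$$

Our proof also singles out a normalizing transformation.

**Theorem 1.2.** *For any family of Poisson structures (1.2) there is exactly one $\lambda\in\mathcal R$ with $\lambda(0,0,z)=1$ such that the family has the form (1.3)–(1.4) in the formal coordinates*
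$$X=\lambda x,\quad Y=\lambda y,\quad Z=\{X,Y\}. \tag{1.5}$$

The proof in [DZ1], extended to Nambu structures in [DZ2], makes three changes of coordinates in each degree. The first is found from an overdetermined system, using the Jacobi identity and the Poincaré lemma. It destroys the relation $\{x,y\}=z$, and the other two restore this relation to the required order. All these changes are then composed, and the Jacobi identity and the Poincaré lemma are applied again to obtain $f$ and $g$.

Two other methods give related results. F. Loray [Lo] obtained the corresponding normal form for analytic foliations, with convergence, by gluing complex manifolds and applying the Fischer–Grauert theorem. That argument needs analytic data, and a foliation determines a Poisson structure only up to a factor. In [LMPZ], formal normal forms of certain 3-dimensional Poisson structures are derived from computations of Poisson cohomology.

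The present proof rests on two observations.

a) *Only one function has to be normalized.* If $xU_\epsilon+yV_\epsilon$ is affine in $z$, then (1.2) already has the form (1.3)–(1.4). This is shown in section 2.

b) *The substitution (1.5) normalizes this function.* It preserves $\{x,y\}=z$ by definition, and each homogeneous component of $\lambda$ is found by a division by $z^2$ with remainder. This is shown in section 3.

So there are no intermediate coordinate systems, no corrections of the first bracket, no compatibility conditions and no infinite composition. Apart from the inverse function theorem, smooth and formal, we use no outside result.

The preliminary form (1.2), the grading by the degree in $x,y$ alone and the separation of multiples of $z^2$ are taken from [DZ1]. The idea of controlling a 1-form by its value on the Euler field, which lies behind a), comes from the homotopy proof of the Poincaré lemma and is known in physics as the radial gauge. Solving a conjugacy equation coefficient by coefficient is also classical; see [Go] for Takens' normal form [Ta] of planar vector fields. To our knowledge, the reduction of Theorem 1.1 to a single equation by means of (1.5) is new.

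## 2. Reduction to one condition.

In this section we show that the normal form can be recognized from the function $xU+yV$.

In sections 2 and 3 we compute in $\mathcal R$ and omit the index $\epsilon$. The letters $U,V$ stand for Taylor series at $x=y=z=0$, and their constant terms may be nonzero. The word *degree* refers to $x,y$ only. We denote by $h_n$ the homogeneous component of degree $n$ of a series $h$, and by $h_x,h_y,h_z$ the partial derivatives of $h$. The Euler field
$$E=x\frac{\partial}{\partial x}+y\frac{\partial}{\partial y}$$
multiplies $h_n$ by $n$. For the bracket (1.2) we have
$$\{h,y\}=zh_x-Uh_z,\qquad \{x,h\}=zh_y-Vh_z. \tag{2.1}$$

**Proposition 2.1.** *Suppose that a formal Poisson structure (1.2) satisfies*
$$xU+yV=Ef+zEg, \tag{2.2}$$
*where $f,g\in\mathcal R$ do not depend on $z$. Then $U=f_x+zg_x$, $V=f_y+zg_y$ and $df\wedge dg=0$.*

**Proof.** Put $H=f+zg$. Condition (2.2) says that $x(U-H_x)+y(V-H_y)=0$. Setting $y=0$ shows that $y$ divides $U-H_x$. Hence, for some $k\in\mathcal R$,
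$$U=H_x-yk,\qquad V=H_y+xk. \tag{2.3}$$
The Jacobi identity for $x,y,z$ is $\{x,U\}=\{V,y\}$. By (2.1) it reads
$$z(V_x-U_y)=UV_z-VU_z.$$
When we substitute (2.3), the terms quadratic in $k$ cancel, and we get
$$z(Ek+2k)=(f_xg_y-f_yg_x)+k_z\,EH-k\,Eg. \tag{2.4}$$

Suppose that $k\ne0$, and let $k_m$ be its nonzero component of lowest degree. Since $EH$ and $Eg$ have no component of degree $0$, the last two terms of (2.4) contain only degrees greater than $m$. Therefore
$$(m+2)\,z\,k_m=(f_xg_y-f_yg_x)_m.$$
The left side is a nonzero multiple of $z$, while the right side does not depend on $z$. This is impossible, so $k=0$. Now (2.3) gives the formulas for $U$ and $V$, and (2.4) gives $df\wedge dg=0$. ∎

## 3. Radial changes of coordinates.

In this section we obtain condition (2.2) by a substitution (1.5). The Jacobi identity plays no role here.

**Proposition 3.1.** *For any bracket (1.2) there is a unique triple of series $\lambda(x,y,z)$, $f(x,y)$, $g(x,y)$ in $\mathcal R$, with $\lambda_0=1$ and $f_0=g_0=0$, such that the series (1.5) satisfy*
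$$X\{Y,Z\}+Y\{Z,X\}=(Ef)(X,Y)+Z\,(Eg)(X,Y). \tag{3.1}$$
*The series $X,Y,Z$ are formal coordinates, centered at the origin for every $\epsilon$.*

**Proof.** Introduce the derivation
$$Dh=x\{h,y\}+y\{x,h\}=zEh-(xU+yV)h_z,$$
where the second equality comes from (2.1). For $X=\lambda x$ and $Y=\lambda y$ the Leibniz rule gives
$$Z=\lambda^2z+\lambda D\lambda,\qquad X\{Y,Z\}+Y\{Z,X\}=-\lambda^2DZ. \tag{3.2}$$
(In the second formula the terms $\lambda xy\{\lambda,Z\}$ and $\lambda xy\{Z,\lambda\}$ cancel.) By homogeneity, $f_j(X,Y)=\lambda^jf_j(x,y)$, and likewise for $g_j$. So (3.1) is the equation
$$\lambda^2DZ+\sum_{j\ge1}j\,\lambda^j\,(f_j+Zg_j)=0. \tag{3.3}$$

We compare homogeneous components. Since $xU+yV$ has no component of degree $0$, every series $h$ satisfies $(Dh)_0=0$ and
$$(Dh)_n=nz\,h_n+(\text{terms determined by }h_0,\dots,h_{n-1}).$$
In particular $Z_0=z$, and (3.3) holds in degree $0$. Let $n\ge1$, and let dots denote terms determined by $U,V$ and the $\lambda_i,f_i,g_i$ with $i<n$. Then
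$$Z_n=(n+2)z\,\lambda_n+\cdots,\qquad (\lambda^2DZ)_n=nz\,Z_n+\cdots=n(n+2)z^2\lambda_n+\cdots.$$
In the sum in (3.3), the term $j=n$ contributes $n(f_n+zg_n)$ to degree $n$, and the terms $j>n$ contribute nothing. A term $j<n$ contributes only dots, because it involves $\lambda_i$ and $Z_i$ only for $i\le n-j$. After division by $n$, the degree $n$ part of (3.3) is therefore
$$f_n+z\,g_n+(n+2)z^2\lambda_n=r_n, \tag{3.4}$$
where $r_n$ is homogeneous of degree $n$ and is known from the lower degrees.

Equation (3.4) has exactly one solution with $f_n,g_n$ independent of $z$. Namely, $(n+2)\lambda_n$ is the quotient and $f_n+zg_n$ is the remainder of $r_n$ on division by $z^2$. This determines $\lambda,f,g$ recursively. All their coefficients are smooth on the same neighbourhood $W$, since the only scalars we divide by are positive integers.

Finally, $X-x$ and $Y-y$ contain only degrees $\ge2$, and $Z-z$ contains only degrees $\ge1$. Thus $X,Y,Z$ have no constant terms, and their Jacobian matrix at the origin is triangular with ones on the diagonal for every $\epsilon\in W$. So they are formal coordinates. ∎

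## 4. Proof of Theorems 1.1 and 1.2.

We first obtain (1.2). For linear functions $a,b$ let $[a,b]$ be the linear part of $P_0(da,db)$. We claim that $a,b,[a,b]$ are linearly independent for some $a$ and $b$.

Identify linear functions with vectors in $\mathbb R^3$. Being bilinear and skew-symmetric, the bracket has the form $[a,b]=M(a\times b)$ for a matrix $M$, and $M\ne0$ because $j^1_0P_0\ne0$. We have
$$\det(a,b,[a,b])=v\cdot Mv,\qquad v=a\times b.$$
Every vector is a cross product, so if the claim fails then $M$ is skew-symmetric. In that case $Mv=c\times v$ for some $c\ne0$, and
$$[a,b]=(c\cdot b)\,a-(c\cdot a)\,b.$$
In a basis $x,y,z$ with $c\cdot x=c\cdot y=0$ and $c\cdot z=1$, this is the excluded structure (1.1). The claim follows.

For such $a,b$ put $\phi_\epsilon=(a,\,b,\,P_\epsilon(da,db))$. Then $\phi_0(0)=0$ and $d\phi_0(0)$ is invertible. By the inverse function theorem with parameters, $\phi_\epsilon$ is a family of local diffeomorphisms whose images contain a fixed neighbourhood of the origin. It carries $P_\epsilon$ to the form (1.2).

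Now take the coordinates $X,Y,Z$ of Proposition 3.1. In these coordinates the structure still has the form (1.2), because $\{X,Y\}=Z$, and equation (3.1) is exactly condition (2.2). Proposition 2.1 gives (1.3)–(1.4). This proves Theorem 1.1 and the existence in Theorem 1.2.

Conversely, if a substitution (1.5) with $\lambda(0,0,z)=1$ leads to (1.3)–(1.4), then (3.1) holds. So $\lambda$ is unique by Proposition 3.1. ∎

**Remark.** The induction in [DZ1] is formal only in $x,y$ and keeps smooth dependence on $z$. Our proof gives this as well. Replace $\mathcal R$ by $C^\infty(J\times W)[[x,y]]$, where $J$ is an interval around $z=0$. Sections 2 and 3 are unchanged, the division in (3.4) being Taylor's formula in $z$ with smooth remainder.

## 5. Appendix. Integrable 1-forms.

A 1-form $\omega$ on $\mathbb R^3$ defines a bracket by
$$\{a,b\}\,dx\wedge dy\wedge dz=da\wedge db\wedge\omega.$$
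The Jacobi identity for this bracket is equivalent to $\omega\wedge d\omega=0$. In other coordinates the same bracket corresponds to $\omega$ multiplied by the Jacobian. The structures (1.1) and (1.2) correspond to $y\,dx-x\,dy$ and $z\,dz+U\,dx+V\,dy$. Hence Theorem 1.1 gives the following statement.

**Theorem 5.1** ([DZ1], Theorem 6.1). *Consider a local family $\omega_\epsilon$ of integrable 1-forms on $\mathbb R^3$ with $\omega_0(0)=0$. Suppose that $j^1_0\omega_0$ is not equivalent to a constant multiple, possibly zero, of $x\,dy-y\,dx$. Then, up to a nonvanishing factor, the family is equivalent to one of the form $z\,dz+U_\epsilon\,dx+V_\epsilon\,dy$. Up to an invertible formal factor, a family of formal changes of coordinates centered at the origin takes the latter to*
$$z\,dz+df_\epsilon(x,y)+z\,dg_\epsilon(x,y),\qquad df_\epsilon\wedge dg_\epsilon\equiv0.$$

In this language the function $xU+yV$ is $\omega(E)$. Proposition 3.1 and formula (2.3) bring any form $z\,dz+U\,dx+V\,dy$, integrable or not, to
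$$z\,dz+df+z\,dg+k\,(x\,dy-y\,dx)$$
up to a factor. The proof of Proposition 2.1 shows that this form is integrable exactly when $k=0$ and $df\wedge dg=0$.
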